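\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Realising the maximal subgroups of maximal rank\\ in the classical algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
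\maketitle

\begin{abstract}
\noindent Let $G$ be a non-trialitarian classical group over any field $k$. We describe all maximal reductive subgroups $H$ of maximal rank in $G$, isotropic or not, up to $G(k)$-conjugacy. We then give necessary and sufficient conditions, in every characteristic, for prescribed Schur and Witt indices of $H$ and $G$ to occur together over some field. This turns the list of candidates of Ganeshalingam, Sercombe and Voggesberger into an exact list. The Galois action may be prescribed as well, outside two explicit configurations. We also show that the number of embeddings of indices can grow faster than exponentially in the rank.
\end{abstract}

\section{Introduction}

Over an algebraically closed field, the subgroups of a reductive group which contain a maximal torus are controlled by the root system, as was discovered by Borel and de Siebenthal \cite{BD}. Over other fields each of these subgroups has many forms, and one has to decide which forms of the subgroup lie in which forms of the ambient group. For finite fields the answer is part of the work of Aschbacher \cite{As} and of Liebeck, Saxl and Seitz \cite{LSS}.

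Sercombe \cite{S} began the study of this question over an arbitrary field. To a pair $H\subset G$ he attached its \emph{embedding of indices}, which consists of the two Tits indices and their relative position, and he treated the exceptional groups. Ganeshalingam, Sercombe and Voggesberger took up the classical groups. Their main theorem \cite[Thm.\ 1.1]{GSV} places the embedding of indices of every isotropic maximal $H$ of maximal rank in one of five tables. It leaves three matters open. Anisotropic subgroups are excluded, the invariant does not determine the $G(k)$-conjugacy class, and an entry of the tables need not come from any pair of groups.

We address the first two matters in Theorem \ref{rational}. The third is the subject of our main result, Theorem \ref{main}, which does for pairs $H\subset G$ what the classical part of Tits's list \cite[Table II]{T} does for a single group.

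Our setup is as follows. Let $k$ be a field of characteristic $p\ge0$, with separable closure $k^s$ and absolute Galois group $\Gamma$. Reductive groups are connected, and ``maximal connected'' means maximal among smooth connected proper $k$-subgroups. Central isogenies and central tori do not affect the subgroups of maximal rank. So by \cite[\S26]{KMRT} a non-trialitarian absolutely simple group of classical type may be replaced by one of the following groups $G$, attached to a central simple algebra $A$ of degree $N$:
\begin{itemize}
\item type ${}^1\tA$: $\GL_1(A)$, with $N\ge2$;
\item type ${}^2\tA$: $\mathrm U(A,\sigma)$, with $N\geq 3$ and centre $K$ a separable quadratic field extension of $k$;
\item type $\tB$: $\SO(V,q)$, with $A=\End V$ and $N=2n+1\ge5$;
\item type $\tC$: $\Sp(A,\sigma)$, with $N=2n\ge4$;
\item type $\tD$: $\SO(A,\sigma,f)$ for a quadratic pair $(\sigma,f)$, with $N=2n\ge8$.
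\end{itemize}
In type $\tD$ the discriminant is a class $\delta\in H^1(k,\Z/2)$. In types $\tB$ and $\tD$, an isotropic subspace or ideal always means a totally singular one. In type ${}^1\tA$, conditions involving $\sigma$ or isotropy are to be ignored.

Call an \'etale algebra $L$ of dimension $t\ge2$ \emph{minimal} if its only subalgebras are $k$ and $L$. Thus $L$ is $k\times k$, or a field on whose embeddings $\Gamma$ acts primitively. A \emph{datum} for $G$ is an object in one of the following five families.
\begin{enumerate}
\item[(I)] A subalgebra $k\times k\subset A$ fixed pointwise by $\sigma$, that is, an orthogonal decomposition. In type $\tD$ both summands have even degree. In type $\tB$ we mean $V=V_1\perp V_2$ with $\dim V_1>0$ even, and with $\dim V_2=1$ if $p=2$.
\item[(II)] (Not type $\tB$.) A minimal subfield $L\subset A$ fixed pointwise by $\sigma$. In type $\tD$ the degree $N/t$ of its centraliser is even. If this degree is $2$, we require that the discriminant $\delta'\in H^1(L,\Z/2)$ of the centraliser does not come from $k$.
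\item[(III)] (Type $\tD$, or type $\tC$ with $p\ne2$.) A quadratic \'etale subalgebra $K\subset A$ whose two eigenspaces over $k^s$ are isotropic.
\item[(IV)] (Type $\tC$, $p=2$.) A quadratic pair $(\sigma,f)$ with the given involution $\sigma$.
\item[(V)] (Type $\tB$, $p=2$.) A minimal subalgebra $L$ of self-adjoint endomorphisms of $V/\rad V$. We write (Va) if $L=k\times k$, and (Vb) otherwise.
\end{enumerate}
The \emph{group} $H$ of a datum is its connected centraliser in (I)--(III), and $\SO(A,\sigma,f)$ in (IV). In (V) it becomes $\prod\SO(V_i)$ over $k^s$, where the $V_i\subset V$ are the preimages of the eigenspaces of $L$.

\begin{Theorem}\label{rational}
Passing from a datum to its group is a $G(k)$-equivariant bijection from the set of data onto the set of maximal reductive subgroups of maximal rank in $G$. Such a subgroup is maximal connected except in the following cases, where it is a Levi subgroup: (I) in type ${}^1\tA$; (I) in type $\tB$ or $\tD$ with a hyperbolic summand of degree $2$; (II) in type ${}^2\tA$ with $L\cong K$; and (III) with $K$ split. All other maximal connected subgroups of maximal rank are parabolic.
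\end{Theorem}

So two of these subgroups are $G(k)$-conjugate exactly when their data are. For example, in type ${}^1\tA$ the classes in family (II) correspond to the isomorphism classes of minimal fields which embed in $A$. In type ${}^2\tA$, with $\sigma$ adjoint to a hermitian form $h$ over $D$, they correspond to the isomorphism classes of pairs $(L,h')$, where $h'$ is a hermitian form over $D\otimes_kL$ with trace isometric to $h$. Theorem \ref{rational} is a descent argument, modelled on Aschbacher's geometric classes and on the familiar description of maximal tori by \'etale algebras with involution \cite{PR,BLP}.

We now introduce the numerical invariants. Put $c=\ind A$. Let $\iota$ be the largest reduced dimension of an isotropic right ideal, and call $J=N-2\iota$ the \emph{anisotropic degree}. These numbers satisfy the standard conditions
\begin{equation}\label{std}
\begin{gathered}
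c\mid N,\qquad 0\le J\le N,\qquad J\equiv N \pmod{2c};\\
c=1 \text{ in type }\tB;\qquad c\text{ is a power of $2$ in types }\tC,\tD;\\
\text{in type $\tC$, }\ c=1\Rightarrow J=0;\qquad\text{in type $\tD$, }\ J=0\Rightarrow\delta=0\ \text{ and }\ J=2\Rightarrow\delta\neq0.
\end{gathered}
\end{equation}
The group $H$ is built from one or two classical \emph{factors}, listed in Table \ref{tab}. We write $m,d,j,\delta'$ for the degree, index, anisotropic degree and discriminant of a factor, and $m_i,d_i,j_i,\delta_i$ if there are two. The parameters $i$ and $r$ of the tables in \cite{GSV} are $(N-J)/2c$ and $(m-j)/2d$.

The \emph{Galois datum} of $H\subset G$ consists of $K$, $L$ and the discriminants of the factors of type $\tD$, whichever are present. It determines the group $\Pi$ of \cite{GSV}, through which $\Gamma$ acts on the based root datum of $H$. It survives any regular extension of $k$.

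\begin{table}[ht]\centering\small
\caption{The conditions on $H\subset G$}\label{tab}
\begin{tabular}{c|l|c|c|l}
Family & Types of the factors & $N$ & $\delta$ & Conditions\\ \hline
I & two of the type of $G$ & $m_1+m_2$ & $\delta_1+\delta_2$ & $d_1=d_2=c$,\\
 & ($\tD$ and $\tB$ in type $\tB$) & & & $|j_1-j_2|\le J\le j_1+j_2$\\
II & that of $G$, over $L$ & $tm$ & $\cor_{L/k}\delta'$ & $d\mid c\mid dt$,\ \ $J\le tj$\\
III & ${}^2\tA$, with centre $K$ & $2m$ & $m[K]$ & $d\mid c\mid 2d$,\ \ $J\le 2j$,\\
 & & & & $J=2j$ in type $\tD$ if $c=1$\\
IV & $\tD$ & $m$ & & $d=c$,\ \ $J\le j$\\
Va & $\tB$ and $\tB$ & $m_1+m_2-1$ & & $|j_1-j_2|<J<j_1+j_2$\\
Vb & $\tB$, over $L$ & $t(m-1)+1$ & & $J-1\le t(j-1)$
\end{tabular}
\end{table}

Let $\widehat L$ denote the Galois closure of $L$. We say that family (II) is \emph{entangled} in two situations:
\begin{itemize}
\item type ${}^2\tA$, with $j>0$ and $K\subset\widehat L$;
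\item type $\tD$, with $j=2$, $t\ge3$, and all conjugates of $\delta'$ equal over $\widehat L$.
\end{itemize}

\begin{Theorem}\label{main}
Fix a type, a family, the degrees, and a Galois datum over an arbitrary field $k_0$, excluding the Levi cases of Theorem \ref{rational}. Fix also values for the index and anisotropic degree of $G$ and of each factor of $H$. If these are attained by a pair $H\subset G$ over a regular extension of $k_0$, then \eqref{std} holds for $G$ and for each factor, and the conditions of Table \ref{tab} hold. The converse is true in every case that is not entangled.
\end{Theorem}

\begin{Corollary}\label{cor}
Suppose that, in place of the Galois datum, we prescribe only the characteristic, the number $t$, and which of the discriminants vanish (compatibly with Table \ref{tab}). Then \eqref{std} and Table \ref{tab} are necessary and sufficient for the invariants to occur over some field, with no exceptions.
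\end{Corollary}

In particular, infinitely many entries in the tables of \cite{GSV} occur over no field. Examples are the entries for $A_m^{n_m}\subset A_n$ with $d\nmid c$, those for $A_mA_{n-m-1}\subset A_n$ which violate our lower bound on $J$, and those for $A_{n-1}\subset D_n$ with $c=1$ and $i>2r$.

One would like to drop the last hypothesis of Theorem \ref{main}. This is not possible: the answer then depends on the Sylow $2$-subgroups of $\Pi$. We determine it for unitary groups of hermitian forms over fields.

\begin{Theorem}\label{entangled}
Consider family (II) in type ${}^2\tA$, with $L\not\cong K$. Let $k'$ be the fixed field of a Sylow $2$-subgroup of $\Gal(\widehat LK/k_0)$. Let $w$ be the sum of the degrees over $k'$ of those factors of $L\otimes k'$ which do not contain $K$. Then $j$ and $J$ occur with $c=d=1$ over a regular extension of $k_0$ if and only if \eqref{std} holds for $G$ and for the factor, $J\le wj$, and $J=j$ when $w=1$.
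\end{Theorem}

For instance, if $\widehat L/k_0$ is dihedral of order $2t$ for an odd prime $t$, and $K\subset \widehat L$, then $w=1$. We do not settle the other entangled cases. For $c>1$ our argument would need Springer's odd degree theorem, which fails for unitary involutions in general \cite{PSS}. Nor do we decide which invariants occur over a given field.

For trialitarian groups we confine ourselves to the isotropic subgroups listed in \cite{GSV}, whose notation we use.

\begin{Proposition}\label{triality}
Among the entries with trialitarian $\mathcal G$ in the table for $D_4$ in \cite{GSV}, exactly one occurs over no field. It has $\Delta=A_2$, $\Pi=S_3^{(2)}$, and $\mathcal G$ not quasisplit.
\end{Proposition}

Finally we turn to asymptotics. The bound $O(n^{c\log n})$ for the number of index-conjugacy classes is asserted in \cite[Thm.\ 1.4]{GSV}. The argument there does not account for the many subgroups of $\Z_2^t\rtimes S_t$ with the same image in $S_t$, and the bound is false.

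\begin{Theorem}\label{count}
There is a constant $\kappa>0$ such that, for infinitely many $n$, the split group $\SO_{2n}$ over $\mathbb C(x)$ has at least $2^{\kappa n^2/(\log n)^2}$ isotropic maximal connected subgroups of maximal rank with pairwise non-isomorphic embeddings of indices.
\end{Theorem}

The symmetric group $S_r$ has $2^{O(r^2)}$ subgroups \cite{Py}, so the exponent is optimal up to the factor $(\log n)^2$.

To prove Theorem \ref{main} we construct the generic pair which is at least as isotropic as required, in the spirit of generic splitting \cite{KR}. Theorems of Merkurjev and of Merkurjev, Panin and Wadsworth control its Schur indices. Its Witt indices are controlled by specialising to explicit forms, which are collected in the Appendix.

\section{Preliminaries}

For a prime $\ell$ we write $e_\ell$ for the $\ell$-part of an integer $e$. The variety of right ideals of reduced dimension $d$ in $A$ is $\SB_d(A)$. It has a point exactly when $\ind A\mid d$. A projective homogeneous variety with a rational point is rational, so passing to its function field changes no index.

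\subsection{Subgroups of maximal rank}

Let $T$ be a maximal torus of $G$, with root system $\Phi$. A smooth connected subgroup $H\supset T$ is generated over $k^s$ by $T$ and a $\Gamma$-stable set $\Psi$ of root groups \cite[3.4]{BT1}. If $H$ is reductive then $\Psi$ is stable under its own reflections.

\begin{Lemma}\label{parabolic}
If $H$ is not reductive then it lies in a proper parabolic $k$-subgroup. If $H$ is reductive, then it lies in a proper parabolic $k$-subgroup if and only if its centre contains a split torus which is not central in $G$. In that case it lies in a proper Levi subgroup.
\end{Lemma}

\begin{proof}
If the geometric unipotent radical of $H$ is non-trivial, its normaliser lies in a canonical proper parabolic subgroup \cite[3.1]{BT2}. This contains $T$, so it is defined over $k^s$, and it is $\Gamma$-stable. For the rest, a symmetric subset of a parabolic set of roots lies in its Levi part, and Levi $k$-subgroups are the centralisers of split tori.
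\end{proof}

Write the roots in the usual coordinates $e_i$, and let $H$ be reductive. Join $i$ and $i'$ if $\Psi$ contains a root $\pm e_i\pm e_{i'}$, and call the connected components \emph{blocks}. They form a $\Gamma$-stable partition. Using reflections one sees that on each block $\Psi$ is the full system of type $A$ (after changing signs), $D$, $B$ or $C$. For $p\ne2$ the commutator relations give two restrictions. In type $\tC$ no block has type $D$, and in type $\tB$ at most one block contains a short root.

\subsection{Generic torsors}

Let $\overline M\subset\GL_r$ be a smooth connected group over $k_0$. The generic fibre $\xi$ of $\GL_r\to\GL_r/\overline M$ is the \emph{generic torsor}; let $k_1$ be its base field. We write $Z^\xi$ for the twist of an $\overline M$-variety $Z$. All our $\overline M$-varieties carry a linearised ample bundle, so the twists exist.

\begin{Lemma}\label{special}
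Let $Z$ be a smooth, projective, geometrically irreducible $\overline M$-variety, and put $k=k_1(Z^\xi)$. Let $\eta$ be an $\overline M$-torsor over an extension $F$ of $k_0$ with $Z^\eta(F)\ne\varnothing$. If $Z'$ is a projective $\overline M$-variety and $Z'^\xi(k)\ne\varnothing$, then $Z'^\eta(F)\neq\varnothing$.
\end{Lemma}

\begin{proof}
The field $k$ is the function field of the smooth, geometrically irreducible variety $Y=(\GL_r\times Z)/\overline M$. By Hilbert 90, $\eta$ and the point of $Z^\eta$ come from some $y\in Y(F)$. The projective morphism $(\GL_r\times Z\times Z')/\overline M\to Y$ has a rational section, and its fibre over $y$ is $Z'^\eta$. As $y$ is a smooth point, there is an $F$-valued place of $F(Y)$ centred at $y$. Now apply the valuative criterion of properness.
\end{proof}

Thus Witt indices can only rise, and Schur indices can only fall, on passing from $\xi$ to $\eta$. The next result is due to Merkurjev \cite{Me1}; for this generality see \cite[Thm.\ 4.4, Rem.\ 4.5]{KM}.

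\begin{Theorem}\label{merk}
Let $\overline M=M/\mu$, with $\mu$ central and diagonalisable, and let $\chi$ be a character of $\mu$. The index of the Brauer class attached to $\xi$ and $\chi$ is the greatest common divisor of the dimensions of the representations of $M$ on which $\mu$ acts by $\chi$.
\end{Theorem}

We bound such dimensions as follows.

\begin{Lemma}\label{orbits}
Let a finite group permute the vectors $e_i$, or, if $\ell=2$, the vectors $\pm e_i$. Suppose that all orbits have length divisible by $e$. Then any finite invariant multiset of integer vectors with coordinate sum prime to $\ell$ has cardinality divisible by $e_\ell$.
\end{Lemma}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of the stabiliser of such a vector $\sum a_ie_i$. Then $P$ fixes an index $i$ with $\ell\nmid a_i$. It fixes $e_i$ itself, because $a_i\neq0$. So the index of the stabiliser is divisible by $e_\ell$.
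\end{proof}

\subsection{Index reduction}

Let $X$ be a projective homogeneous variety under a simply connected group over a field $F$. Let $\rho$ run over the irreducible representations of the corresponding Levi subgroup of the split form. Write $F_\rho$ for the field of definition of $\rho$ under the $*$-action, and $A_\rho$ for the Tits algebra over $F_\rho$ of its central character. The index reduction formula of Merkurjev, Panin and Wadsworth \cite{MPW} states that, for any central simple $F$-algebra $A$,
\begin{equation}\label{mpw}
\ind A_{F(X)}=\gcd_\rho\ [F_\rho:F]\cdot\dim\rho\cdot\ind(A_{F_\rho}\otimes A_\rho).
\end{equation}

\begin{Lemma}\label{weil}
Let $L/F$ be a separable field extension of degree $t$, and let $d$ divide $N=\deg A$. If $e$ divides $\ind A$ and $dt$, then $e$ divides the index of $A$ over the function field of $R_{L/F}\SB_d(A_L)$.
\end{Lemma}

\begin{proof}
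Apply \eqref{mpw} to $R_{L/F}\SL_1(A_L)$, and let $\ell\mid e$. Here $\rho=\rho_1\otimes\dots\otimes\rho_t$, with central characters $a_i\in\Z/N$, and $A_\rho$ is the class of $A^{\otimes a}$ for $a=\sum a_i$. If $\ell\nmid 1+a$, the term for $\rho$ is divisible by $(\ind A)_\ell$.

Otherwise $\ell\nmid a$. A Sylow $\ell$-subgroup of the Galois group over $F_\rho$ then fixes some $i$ with $\ell\nmid a_i$. Hence $t_\ell$ divides $[F_\rho:F]$. The scalars $\mu_d$ lie in $\SL_d\times\SL_{N-d}$, so they act on $\rho_i$ with determinant $1$. Hence $d_\ell$ divides $\dim\rho_i$.
\end{proof}

\begin{Lemma}\label{isotropic}
Let $A$ carry a structure of type ${}^2\tA$, $\tC$ or $\tD$ over $F$. Let $X$ be the variety of isotropic ideals of reduced dimension $\iota>0$, and put $J=N-2\iota$. Let $e>1$ divide $\ind A$ and $\iota$. In type $\tD$ assume that:
\begin{itemize}
\item if $J=0$, then $\delta=0$, both components $C_\pm$ of the Clifford algebra have index at least $e$, and $X$ is replaced by one of its two components;
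\item if $J=2$, then $\delta\neq0$;
\item if $J=4$ and $\delta=0$, then neither of $C_\pm$ is split.
\end{itemize}
Then $e$ divides the index of $A$ over $F(X)$.
\end{Lemma}

\begin{proof}
In type ${}^2\tA$, over $K$ the variety $X$ is a flag variety of $A$. It acquires a point over $K(\SB_e(A))$, where $A$ has index $e$. This settles that type.

In the other types $e$ is a power of $2$ dividing $J$. We examine the terms of \eqref{mpw}. Those with trivial central character are divisible by $\ind A$. For the vector character, the weights of $\rho$ and its conjugates have odd coordinate sum. The Weyl group of the Levi subgroup, together with the Galois group, has orbits of lengths $\iota$, $\iota$ and $J$ on the $\pm e_i$; for $J=2$ this uses $\delta\ne0$. So $e$ divides $[F_\rho:F]\dim\rho$ by Lemma \ref{orbits}.

For a half-spin character no weight has a zero coordinate. So if $J\ge2$, the even sign changes in the last $J/2$ coordinates act freely, and $2^{J/2-1}$ divides $\dim\rho$. This suffices for $J\ge6$. If $\delta\neq0$ then $[F_\rho:F]$ is even, which suffices for $J=2,4$. If $\delta=0$ then $A\otimes C_\pm$ is Brauer equivalent to $C_\mp$ by \cite[(9.12)]{KMRT}. The term is then divisible by $\dim\rho\cdot\ind C_\mp$, which suffices for $J=0,4$.
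\end{proof}

\section{Proofs}

\underline{Proof of Theorem \ref{rational}.}

Fix a maximal torus $T$. The data whose group contains $T$ can be read off from the weight spaces of the natural module. They are as follows.
\begin{itemize}
\item For (I), (II) and (V), apart from (I) in type $\tB$: a $\Gamma$-stable partition of the coordinates, with at least two parts and no $\Gamma$-stable coarsening except the one-part partition. Here $\Psi$ consists of the roots supported on a single part.
\item For (I) in type $\tB$: a non-empty $\Gamma$-stable set $S$ of coordinates, consisting of all of them if $p=2$. Here $\Psi$ has type $D$ on $S$ and type $B$ on the complement.
\item For (III): a $\Gamma$-stable pair of opposite sign vectors. Here $\Psi=A_{n-1}$.
\item For (IV): the unique $T$-invariant quadratic form with the given polar form. Here $\Psi=D_n$.
\end{itemize}
The last condition in (II) excludes the partition into singletons exactly when there is a $\Gamma$-stable pair of opposite sign vectors. In each case $\Psi$ determines the datum, so our map is injective. It is clearly equivariant.

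Let $\Psi\ne\Phi$ belong to a reductive subgroup containing $T$. We show that it lies in a listed system. In type $\tB$ with $p\ne2$, let $S$ be the set of $i$ with $e_i\notin\Psi$. In the other cases, if there are at least two blocks, coarsen the partition into blocks as far as possible. Should the result be the excluded partition, $\Psi$ is empty and lies in a system of family (III). If there is one block then $\Psi$ is $A_{n-1}$ or $D_n$. For $p=2$ and types $\tB,\tC$, both lie in $D_n$. In the remaining cases $\Psi=A_{n-1}$, which is family (III).

Conversely, let $\Psi$ be listed, and let $\Psi'\supsetneq\Psi$ belong to a reductive $k$-subgroup. If $\Psi$ comes from a partition then $\Psi'$ has a strictly coarser partition into blocks, hence only one block. In type $\tA$ this gives $\Psi'=\Phi$. It does so in types $\tB$ and $\tC$, because $\Psi$ contains a multiple of $e_1$. In type $\tD$, either $\Psi$ contains some pair $e_i\pm e_{i'}$, or the last condition in (II) rules out $\Psi'=A_{n-1}$. For (I) in type $\tB$, the system $\Psi'$ has one block and contains a short root, so it is $\Phi$. For (III) and (IV) the list of possible blocks leaves only $\Phi$.

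The remaining assertions follow from Lemma \ref{parabolic}, since the centre of $H$ contains a non-central split torus in precisely the stated cases. \qed

\underline{Proof of Theorem \ref{main}.}

\emph{Necessity.} The algebra of a factor is Brauer equivalent to $A$ in (I) and (IV), to $A\otimes L$ in (II), and to $A\otimes K$ in (III). This gives the conditions on indices. An isotropic subspace for a factor, together with its Galois conjugates and the corresponding subspace for the other factor, spans an isotropic subspace for $G$. This gives the upper bounds on $J$.

Adding a non-singular summand of degree $s$ changes the anisotropic degree by at most $s$. This gives the lower bound in (I); for $p=2$ in type $\tB$ one also uses $J\ge1$. It gives the lower bound in (Va) too, because $V$ is the orthogonal sum of either $V_i$ and a complement to the radical in the other. Finally, in (III) with type $\tD$ and $c=1$, the quadratic form is $v\mapsto h(v,v)$ for a hermitian form $h$ over $K$. So $J=2j$.

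\emph{Sufficiency.} Assume the conditions. To treat the indices uniformly, put $L=k_0$, $t=1$, $d=c$ in (I) and (IV), and put $L=K$, $t=2$ in (III).

\emph{Step 1: the generic pair.} Over $k_0$ take a pair $H_0\subset G_0$ with the given Galois datum, with $A$ split and $H_0$ quasisplit. It is obtained by taking orthogonal sums or traces of quasisplit forms. In each factor fix a hyperbolic summand of degree $m-j$, with a decomposition into two isotropic subspaces. Let $M\subset H_0$ be the Levi subgroup preserving these subspaces.

The orthogonal complement of all these summands and their conjugates is the \emph{core}. Its degree $N_0$ is given by the third column of Table \ref{tab}, with $j$ in place of $m$. Since $d$ divides $(m-j)/2$ and $c\mid dt$, we have $N_0\equiv N\equiv J\pmod{2c}$. So $\iota_0=(N_0-J)/2$ is a non-negative multiple of $c$.

Let $\overline M$ be the quotient of $M$ by the centre of $G_0$. It acts on
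\[Z=\SB_c(A)\times R_{L/k_0}\SB_d(A_L).\]
In type ${}^2\tA$ we take the Weil restriction of this variety from $K$, and in type $\tB$ we take $Z$ to be a point. The group $\overline M$ also acts on the variety $X$ of isotropic subspaces of dimension $\iota_0$ in the core. In type $\tD$ with $J=0<N_0$ we replace $X$ by one component. The choice is arbitrary in (I) and (II). In (III) the number $j$ is even, and we choose the component containing the two eigenspaces of $K$.

Let $\xi$ be the generic $\overline M$-torsor, over $k_1$. Put $k_2=k_1(Z^\xi)$ and $k=k_2(X^\xi)$. These are regular extensions of $k_0$. Twisting by $\xi$ gives a pair $H\subset G$ with the given Galois datum. Over $k$ all its indices divide the prescribed ones, and all its anisotropic degrees are at most the prescribed ones. We must prove equality.

A \emph{test} is a possible core over some extension $F$ of $k_0$. More precisely, it is a datum whose factors have degree $j$ (or $j_1,j_2$), whose Galois datum arises by base change, and whose algebra satisfies $\ind A\mid c$ and $\ind A_L\mid d$. We allow $L$ to split over $F$. After adding hyperbolic summands, a test is a twist of $H_0\subset G_0$ by an $\overline M$-torsor $\eta$ with $Z^\eta(F)\ne\varnothing$. Indeed $\overline M$ is the automorphism group of the structure which we have fixed, together with its Galois datum; forms are considered up to a common scalar. The test is \emph{good} if also $X^\eta(F)\neq\varnothing$. The following lemma is proved in the Appendix.

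\begin{Lemma}\label{tests}
Suppose that $N_0>0$ and that the case is not entangled.
\begin{enumerate}
\item[(a)] There is a good test of anisotropic degree exactly $J$, provided $J>0$ and, in type $\tD$, $J>2$.
\item[(b)] For each factor there is a good test in which that factor is anisotropic. If $L$ splits in the test, we ask this of only one component of the factor.
\item[(c)] In type $\tD$, suppose that $J=4$, or that $J=0$ and the family is (I) or (II). There is a test, over a field containing $L$ in family (II), with the following property. If its discriminant vanishes, then its algebras $C_\pm$ have index at least $2$ when $J=4$, and at least $c$ when $J=0$.
\end{enumerate}
\end{Lemma}

\emph{Step 2: anisotropic degrees.} Apply Lemma \ref{special} to $Z\times X$, taking for $Z'$ the varieties of isotropic subspaces. By (a), $G$ has anisotropic degree exactly $J$. In the cases omitted from (a) this is automatic, since $\delta\ne0$ when $J=2$ in type $\tD$. If the core of a factor were isotropic over $k$, then every component of that factor would be isotropic in every good test. So by (b) the factors have the prescribed anisotropic degrees.

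\emph{Step 3: indices over $k_2$.} There is nothing to prove in type $\tB$. In type ${}^2\tA$ we extend scalars to $K$ in this step. The Weil restriction from $K$ then becomes a product of two varieties, each having a point over the function field of the other. So we may argue as in type ${}^1\tA$.

Let $e=dt$ in type $\tA$, and $e=(dt)_2$ in types $\tC$ and $\tD$. Consider the action of the Weyl group of $M$ and the Galois group on the weights of the natural module. For each factor, the orbits have length $t(m-j)/2$ or $tj$. For a factor of type $\tD$ with $j=2$ this uses its non-zero discriminant. In type ${}^1\tA$ we take $M=H_0$, and there is one orbit of length $tm$. All these lengths are multiples of $e$. By Theorem \ref{merk} and Lemma \ref{orbits}, $e$ divides $\ind A$ over $k_1$. Hence $c\mid\ind A$ and $d\mid\ind A_L$ there.

Apply Lemma \ref{weil} to the two factors of $Z$ in turn. It gives $\ind A=c$ over $k_2$. Over the function field of $\SB_d(A)$ over $k_1L$, the algebra $A$ has index $d$ and $Z^\xi$ has a point. Therefore $\ind A=d$ over $k_2L$.

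\emph{Step 4: indices over $k$.} We may assume $\iota_0>0$. We apply Lemma \ref{isotropic} to the core over $k_2$, with $e=c$. Its hypotheses on Clifford algebras follow from (c) and Lemma \ref{special}, applied to $Z$ and to generalised Severi--Brauer varieties of $C_\pm$. This gives $\ind A_k=c$, except in family (III) of type $\tD$ with $J=0$.

In that case $j$ is even and $c\mid j$. Over $k_2$ choose an algebra $A'$ of degree $j$, Brauer equivalent to $A$, with a symplectic involution. The product $A'\otimes\End(K)$, with the symplectic involution on the second factor, has a canonical quadratic pair \cite[(5.20)]{KMRT}. Together with the subalgebra $K$ it is a test. Every line in $K$ gives a maximal isotropic ideal. These ideals form a connected family containing the eigenspaces, so the test is good. Its index is $c$, so Lemma \ref{special} gives $\ind A_k=c$.

It remains to find $\ind A_L$ in (II) and (III). In (III), the eigenspaces of $K$ give a point of $X^\xi$ over $k_2K$, since $d\mid\iota_0$. So the index remains $d$. In (II) we apply Lemma \ref{isotropic} over $k_2L$ with $e=d$, again using (c). If the type is $\tD$ and $J=d=2$, then $c=2$ and $N\equiv2\pmod4$. So $t$ is odd and $\delta$ remains non-zero over $L$, as required. \qed

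In type $\tD$ with $J=0$ and $c>1$, the Tits index also records which of the two end nodes is distinguished. The proof realises both choices in (I) and (II) when $N_0>0$. If $N_0=0$ the node is determined by $H$. It is also determined in (III), by the last paragraph of the discussion of that family in Appendix C.

\underline{Proof of Corollary \ref{cor}.}

Every finite group is a Galois group over some field of the given characteristic. In family (II) of type ${}^2\tA$ choose $\Pi=\Z_2\times S_t$. In family (II) of type $\tD$ with $\delta'\neq0$, choose the Weyl group of $B_t$ if $\delta\ne0$, and that of $D_t$ if $\delta=0$. None of these is entangled, and no other case can be. \qed

\underline{Proof of Theorem \ref{entangled}.}

Write $L\otimes k'=\prod E_i$. The hermitian form $h$ of $G$ is the trace of the form $h'$ of the factor, so over $k'$ it is a sum of traces from the $E_i$. If $K\subset E_i$ then $E_i\otimes K$ is split, and the trace from $E_i$ is hyperbolic. Springer's theorem applies to hermitian forms over fields, through the associated quadratic forms. As $[k':k_0]$ is odd, we get $J\le wj$. Some $E_i$ has odd degree over $L$. It does not contain $K$, and $h'$ keeps its anisotropic degree over it. If $w=1$ this $E_i$ is $k'$, so $J=j$.

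For the converse we need only supply the tests in Lemma \ref{tests}(a),(b). Call an extension \emph{harmless} if it is the function field of a smooth, geometrically irreducible variety with a rational point. Harmless extensions preserve anisotropy.

\emph{Claim.} Let $E/F$ be a separable field extension of degree $s$, not containing $K$, whose Galois closure has $2$-power degree. Let $0\le J'\le s$ with $J'\equiv s\pmod 2$. Over some harmless extension of $F$ there is a rank one hermitian form for $EK/E$ whose trace has anisotropic dimension $J'$.

We use induction, the case $s=1$ being trivial. For $s\geq2$, choose $\lambda\in E^\times$ with trace zero to a subfield of index $2$. Then $\langle\lambda\rangle$ has hyperbolic trace, which settles $J'=0$. For $J'>0$, apply Lemma \ref{special} to the unitary group of $\langle\lambda\rangle$ and the variety of isotropic subspaces of dimension $(s-J')/2$ for its trace. The resulting extension is harmless. It suffices to find one example of anisotropic dimension $J'$ over any extension of $F$.

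Over a quadratic subextension of $E$, the algebra $E$ splits into two fields of degree $s/2$, neither containing $K$. Write $J'=J_1+J_2$ with each $J_i$ permissible for $s/2$. Apply induction to the two fields in turn, and scale one of the forms by a new variable. This proves the claim.

Now take $h'$ diagonal over each $E_i$. For the $E_i\neq k'$ not containing $K$, use the claim for each entry, and scale the entries by independent variables. For the $E_i$ equal to $k'$, let the entries be independent variables or cancel in pairs. Every $J\le wj$ with $J\equiv wj\pmod2$ is reached in this way. Since $w\equiv t\pmod 2$, this gives (a).

For (b), the case $w=1$ is covered by (a). If some $E_i\ne k'$ does not contain $K$, take $h'=\langle x_1\lambda,\dots,x_j\lambda\rangle$ over it. Otherwise two of the $E_i$ equal $k'$, and we take opposite anisotropic forms over them. In both cases choose the other components so that the trace has anisotropic dimension at most $1$. \qed

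\underline{Proof of Proposition \ref{triality}.}

The entries with $\mathcal G$ and $\mathcal H$ both quasisplit occur by \cite[Cor.\ 1.2]{GSV} and its proof. The entry with $\mathcal H$ not quasisplit occurs in any trialitarian group of rank one, as the product of the anisotropic kernel and the $A_1$ of the highest root.

In the remaining entries $H$ is quasisplit and $G$ has rank one. Let $T$ be a maximal torus of a Borel subgroup of $H$, so that $\Gamma$ acts on its characters through $\Pi$. Let $E$ be the cubic field over which the vector representation is $*$-stable, and $\Pi_E$ the corresponding subgroup of $\Pi$. It is a $2$-group. An isotropic trialitarian group has rank one exactly when its vector Tits algebra over $E$ is not split. Indeed, its anisotropic kernel is then $R_{E/k}\SL_1(Q)$, and that Tits algebra is Brauer equivalent to $Q$.

If $\Pi_E$ fixes a vector of $\Z^4$ with odd coordinate sum, the Tits algebra is split. If not, twist the quasisplit pair by the generic torsor for the adjoint image of $T$. Then $H$ remains quasisplit, and the Tits algebra has even index by Theorem \ref{merk}. So the entry occurs exactly when there is no such fixed vector.

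For $\Delta=\{e_1\pm e_2,\,e_3\pm e_4\}$ and $\Pi=\mathrm{Alt}_4$ or $S_4$, the fixed vectors are multiples of $e_1+e_3$. So these entries occur. For $\Delta=\{e_1-e_2,\,e_2-e_3\}$, the signed permutations interchanging the two simple roots are
\[z_\pm:\quad e_1\leftrightarrow-e_3,\qquad e_2\mapsto-e_2,\qquad e_4\mapsto\pm e_4.\]
The element $z_-$ is central in the dihedral group of order $12$ stabilising $\Delta$. It lies in $\Pi_E$ when $\Pi$ is $\Z_6$ or the whole group, and it fixes only multiples of $e_1-e_3$. So these entries occur too. For $\Pi=S_3^{(2)}$ we have $\Pi_E=\langle z_+\rangle$, which fixes $e_4$. \qed

\underline{Proof of Theorem \ref{count}.}

Let $a=2\cdot3^b$, $t=2^a$ and $n=3t$. Since $2$ is a primitive root modulo $3^{b+1}$, the subgroup $U\subset\F_t^\times$ of order $3^{b+1}$ acts irreducibly on $W=\F_t$ over $\F_2$. So $\Pi'=W\rtimes U$ is primitive of degree $t$.

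Let $R$ be the augmentation ideal of the permutation module $\F_2[W]$. We use the middle layer $R^{a/2}/R^{a/2+1}\cong\Lambda^{a/2}W$, an idea which goes back to work on generators of transitive groups \cite{KN}. The group $W$ acts trivially on this layer, whose dimension is $D\ge t/\sqrt{2a}$. The Brauer character of an element $z\in U$ of order $3$ is a coefficient of $(1-x+x^2)^{a/2}$, so its absolute value is at most $3^{a/2}$. Hence for large $a$ the fixed space of $z$ has dimension at most $D/2$.

The invariant complement to this fixed space is a vector space over $\F_t$ of dimension $u\ge D/2a$, on which $U$ acts by scalars. It has at least $t^{\lfloor u^2/4\rfloor}$ subspaces. So $R$ has at least $2^{\kappa't^2/a^2}$ submodules $C$ for $\Pi'$, where $\kappa'>0$ is absolute. Conjugacy in $\Z_2^t\rtimes S_t$ divides the number of groups $\Pi=C\rtimes\Pi'$ by at most $2^t\,t!$, which is negligible.

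Each such $\Pi$ is a Galois group over $\mathbb C(x)$, and so defines $L$ and $\delta'$. We have $\cor\delta'=0$ because $C\subset R$. Take a quasisplit form of dimension $6$ over $L$ with discriminant $\delta'$. Its trace has trivial discriminant, so it is hyperbolic over the $C_1$-field $\mathbb C(x)$. By Theorem \ref{rational} we obtain an isotropic maximal connected subgroup of type $D_3^t$ in the split group $\SO_{2n}$. Its embedding of indices determines the conjugacy class of $\Pi$ in $\Z_2^t\rtimes S_t$. \qed

\section*{Appendix}

Here we prove Lemma \ref{tests}. We enlarge the base field freely. The letters $x_a,y_a$ denote independent variables. If the forms $h_a$ are anisotropic, then so is $\perp_a x_ah_a$, by comparison of leading monomials. This holds for quadratic forms, and for hermitian and generalised quadratic forms over division algebras, in all characteristics.

For a non-zero class $\varepsilon\in H^1(F,\Z/2)$, let $N_\varepsilon$ be the norm form of the corresponding quadratic field. A \emph{plane} of class $\varepsilon$ is a form $xN_\varepsilon$ with $x$ a variable. Adjoining variables supplies as many independent \emph{new} classes as we wish. So an anisotropic form of even dimension $j$ and discriminant $\delta'$ exists as a sum of planes, whenever \eqref{std} allows it. For $j\geq4$ we may take $j/2-1$ of the classes to be new.

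\subsection*{Appendix A. Families (I) and (II) in types ${}^2\tA$ and $\tC$}

In type ${}^2\tA$ we use diagonal hermitian forms over $K$, and put $u=1$. In type $\tC$ we have $d\ge2$, since the core is non-zero. We use diagonal hermitian forms over a quaternion division algebra, and put $u=2$. Each entry contributes $u$ to the degree, and $2u$ divides $N_0-J$.

In (II), first extend scalars to $\widehat L$. In type ${}^2\tA$ the algebra $K$ remains a field, as the case is not entangled. A test is now a list of forms $h_1,\dots,h_t$ of degree $j$. In (I) it is a pair $h_1,h_2$.

Let $(N_0-J)/2u$ pairs of entries be $x_a,-x_a$, and let all other entries be further variables. In (I), the inequality $J\ge|j_1-j_2|$ lets us put the two members of each pair in different forms. In (II), since $t\ge2$, we can arrange that no pair lies within $h_1$. This test satisfies (a) and (b).

\subsection*{Appendix B. Families (I) and (II) in type $\tD$}

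All tests here are quadratic forms. A hyperbolic quadratic form has points on both components of its variety of maximal isotropic subspaces, so the choice of component is immaterial.

\emph{Family (I), parts (a) and (b).} Put $j_3=J$, $\delta_3=\delta$ and $s_i=j_i/2$. We construct anisotropic forms $q_1,q_2,q_3$, with dimensions $j_i$ and discriminants $\delta_i$, whose sum is hyperbolic. Then $(q_1,q_2)$ is the required test.

The $s_i$ satisfy the triangle inequalities. Suppose that their sum is even. For $\{i,i',i''\}=\{1,2,3\}$, put $(s_i+s_{i'}-s_{i''})/2$ planes in $q_i$ and their negatives in $q_{i'}$.

Suppose that the sum is odd. For distinct non-zero $\varepsilon_1,\varepsilon_2$, the form $N_{\varepsilon_1}\perp-N_{\varepsilon_2}$ is isotropic. So there are three anisotropic binary forms, with discriminants $\varepsilon_1$, $\varepsilon_2$, $\varepsilon_1+\varepsilon_2$, whose sum is hyperbolic. Scale them by one variable and put one in each $q_i$. Then continue as before with the numbers $s_i-1$.

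It remains to choose the classes. Let $f_i$ be the sum of the classes in $q_i$, viewed as a linear form over $\F_2$ in the unknown classes. Then $f_3=f_1+f_2$, and we must solve $f_i=\delta_i$. The system is consistent, because $f_i$ vanishes identically only if $s_i=0$, and then $\delta_i=0$. Take the general solution, with new classes as free parameters. The class of a binary summand is then non-zero unless, as a linear form, it equals some $f_i$. That happens only if $s_i=1$, and then the class is $\delta_i\neq0$.

\emph{Family (II), $j\ge4$, parts (a) and (b).} Split $L$ and all conjugates of $\delta'$. A test is then a list of $t$ forms of dimension $j$ and trivial discriminant. For (b), take $q_1=-q_2$ anisotropic and the others hyperbolic.

For (a), write $J=J_0+sj$ with $4\le J_0\le2j$ and $0\le s\le t-2$. Take $q_1,q_2$ from family (I), with invariants $(j,j,J_0)$. Take $s$ further anisotropic forms, scaled by new variables, and let the rest be hyperbolic.

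\emph{Family (II), $j=2$, parts (a) and (b).} Let $\varepsilon_1,\dots,\varepsilon_t$ be the conjugates of $\delta'$ over $\widehat L$. If $t\ge3$ they are not all equal, since the case is not entangled. By primitivity they are then pairwise distinct, and by transitivity they are non-zero. If $t=2$ they are non-zero because $\widehat L=L$. A test is a list of scalar multiples of the $N_{\varepsilon_i}$.

We can scale the forms in any sublist so that their sum has anisotropic dimension at most $2$: make each in turn represent the negative of a value of the current anisotropic part. Doing this for the whole list gives (b).

For (a), choose a sublist of size $t-J/2+1$ whose classes have non-zero sum. This size lies between $1$ and $t-1$. The choice is clear for size $1$, and otherwise possible because the classes are distinct. Scale as above, so that the sum of the sublist has anisotropic dimension exactly $2$. Then multiply this sum, and each of the other $J/2-1$ forms, by independent variables.

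\emph{Part (c).} Write all the forms as sums of planes with independent variables, using as many new classes as possible. Suppose that the total form $\perp_ax_aN_{\varepsilon_a}$ has trivial discriminant. The class of $C_\pm$ is $\sum_a(\varepsilon_a,x_a)$ plus a class not involving the $x_a$. By the usual formula for the index over iterated Laurent series fields, its index is at least $2^r$, where $r$ is the dimension of the span of the $\varepsilon_a$. We always have $r\ge1$, which settles $J=4$.

Let $J=0$. In (I) we have $j_1=j_2=j$, $c\mid j$ and $r\ge\max(1,j-2)$. So $2^r\ge j\geq c$. In (II) we have $c\mid tj/2$. If $j\ge4$ then $r\ge t(j/2-1)$, so $2^r\ge tj/2$. If $j=2$ then $2^r\ge t$, because the $\varepsilon_i$ are distinct or $t=2$.

\subsection*{Appendix C. Families (III) and (IV)}

\emph{Family (III).} The hermitian form $\langle x_1,\dots,x_j\rangle$ over $K$, with $A$ split, gives (a) and (b) when $c=1$. It also gives (c) for every $c$, since its quadratic form is a sum of planes of class $[K]$.

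For $c\ge2$ let $Q=K\oplus Kv$ be the quaternion division algebra in which $v^2$ is a variable. Give $Q$ the structure of type $\tC$ or $\tD$ for which $K$ is a datum. A hermitian form over $K$ induces a form over $Q$, and hence a test. The element $v$ is a similitude of $Q$, with multiplier $\beta=\pm v^2$. So $\langle1,-\beta\rangle$ is anisotropic over $K$ but induces a hyperbolic form over $Q$. Put $s=(2j-J)/4$. Then
\[x_1\langle1,-\beta\rangle\perp\dots\perp x_s\langle1,-\beta\rangle\perp\langle y_1,\dots,y_{j-2s}\rangle\]
is anisotropic over $K$, and the induced form has anisotropic degree $J$. This gives (a) and (b), once we check the component in type $\tD$ with $J=0$.

Suppose that a maximal isotropic ideal of a core, defined over the base field, meets an eigenspace of $K$. The intersection and its conjugate span a $K$-stable isotropic ideal, so the unitary factor is isotropic. For an anisotropic factor the ideal is therefore transversal to the eigenspaces. As $j$ is even, it lies in the same component as they do.

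\emph{Family (IV).} An anisotropic quadratic form of dimension $j$ and discriminant $\delta'$ gives (b), since its polar form is hyperbolic.

In (a) we have $c\ge2$. Write $\delta'$ as a sum of $j/2$ non-zero classes, with quadratic fields $K_a$. Start with a generic quaternion algebra and apply Lemma \ref{weil} repeatedly, with $t=2$, $d=1$ and $e=2$. This gives a quaternion division algebra $Q$ containing every $K_a$. An element of $K_a$ with trace $1$ defines a quadratic pair on $Q$ with discriminant $[K_a]$, whose involution is the canonical one. Form the orthogonal sum of these pairs with scalars $\lambda_a$. Its discriminant is $\delta'$, and its involution is adjoint to $\langle\lambda_1,\dots,\lambda_{j/2}\rangle$. Choose the $\lambda_a$ as in Appendix A.

\subsection*{Appendix D. Type $\tB$}

\emph{Family (I).} Put $s=(j_1+j_2-J)/2$, so that $0\le s\le\min(j_1,j_2)$. Let $q_1$ be an anisotropic sum of planes, of dimension $j_1$ and discriminant $\delta_1$. Put the negatives of $\lfloor s/2\rfloor$ of these planes in $q_2$. If $s$ is odd, add $\langle-x\rangle$, where $xN_\varepsilon$ is a further plane of $q_1$. If $s$ is even, add $\langle y\rangle$. Complete $q_2$ to dimension $j_2$ with new planes. Both forms are anisotropic, and their sum has anisotropic dimension $j_1+j_2-2s=J$.

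\emph{Family (V).} After splitting $L$, a test has $V_i=\langle1\rangle\perp W_i$ and $V=\langle1\rangle\perp W_1\perp\dots\perp W_t$, with the $W_i$ arbitrary non-singular forms of the right even dimensions.

In (Va), use the construction of Appendix B for the dimensions $j_1-1$, $j_2-1$ and $J-1$, with no conditions on the discriminants. Every summand there is scaled by a variable, so adding $\langle1\rangle$ preserves anisotropy.

In (Vb), for (a) distribute $(J-1)/2$ planes among the $W_i$ and complete them with hyperbolic forms. For (b) let $W_1=W_2$ be a sum of planes, and let the other $W_i$ be hyperbolic. \qed

\end{document}
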